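\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\act}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\slide}{\rightsquigarrow}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pop}{\mathrm{PDA}^{\epsilon-}}
\newcommand{\push}{\mathrm{PDA}^{\epsilon+}}
\newcommand{\npush}{\mathrm{nPDA}^{\epsilon+}}

\title{Dividing Line for PDA's by a Gap Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
S\'enizergues proved that bisimilarity is decidable for pushdown automata (PDA) whose silent transitions have no alternatives, and Jan\v{c}ar simplified the proof.
Fu and Yin considered nondeterministic silent transitions.
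According to their theorem, branching bisimilarity is decidable for $\epsilon$-popping PDA and for normed $\epsilon$-pushing PDA, and is $\Sigma^1_1$-complete for $\epsilon$-pushing PDA.
The present paper gives a short self-contained proof of all three statements.
The two positive ones follow from a single argument about gaps among equivalence levels, which uses neither tableaux nor infinite terms.
The negative one takes ten rule schemes.
\end{abstract}

\section{Introduction}

\begin{quote}
``The decidability proofs, both for DPDA and PDA, are involved and hard to understand.''

\hfill -- Jan\v{c}ar~\cite{Jancar2021}
\end{quote}
The proofs in question begin with two theorems of S\'enizergues.
The first says that language equivalence is decidable for deterministic pushdown automata~\cite{Senizergues2001}.
The second extends this to bisimilarity of PDA in which a silent transition, when enabled, is the only transition~\cite{Senizergues2005}.
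Stirling developed tableau methods for such problems~\cite{Stirling1998,Stirling2001}, and Jan\v{c}ar recast them in terms of first-order grammars~\cite{Jancar2014,Jancar2021}.

Without a restriction on silent transitions both weak bisimilarity~\cite{JancarSrba2008} and branching bisimilarity~\cite{Yin2014} are undecidable.
The following restrictions have received attention.
\begin{quote}
$\epsilon$-{\em Popping}. Every silent rule $pX\act{\epsilon}q\alpha$ has $|\alpha|\le1$.

$\epsilon$-{\em Pushing}. Every silent rule $pX\act{\epsilon}q\alpha$ has $|\alpha|\ge1$.

{\em Normed}. The stack can be emptied from every configuration $pX$.
\end{quote}
We write $\pop$, $\push$ and $\npush$ for the $\epsilon$-popping, the $\epsilon$-pushing, and the normed $\epsilon$-pushing PDA.
Weak bisimilarity stays undecidable on all three classes~\cite{JancarSrba2008}.
The theorem of Fu and Yin~\cite{FuYin2014}, displayed in Fig.~\ref{fig-line}, is that branching bisimilarity separates them.

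\begin{figure}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $\pop$ & $\npush$ & $\push$ \\ \hline\hline
\ Branching bisimilarity\ \ & \ Decidable\ \ & \ Decidable\ \ & \ $\Sigma^1_1$-complete\ \ \\ \hline
Proved here as & \ Theorem~\ref{thm-dec}\ \ & \ Theorem~\ref{thm-dec}\ \ & Theorem~\ref{thm-undec} \\ \hline
\end{tabular}
\end{center}
\caption{The Theorem of Fu and Yin\label{fig-line}}
\end{figure}

Their decidability proofs use recursive constants and two tableau systems.
The extension to branching bisimilarity is also discussed in~\cite{Jancar2014}, and the case of $\npush$ is taken up again in~\cite{FuYinPushing}.
Strong bisimilarity is revisited in~\cite{FuTermination}.
The work closest to ours is Jan\v{c}ar's proof of S\'enizergues' theorem~\cite{Jancar2021}, the simplest we know for that special case.
It balances an entire optimal play and extracts from it sequences of pairs with a common tail.
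It then bounds the length of these sequences by eliminating variables one at a time in favour of infinite regular terms.

The present paper makes the following simplifications.
\begin{enumerate}
\item We do not analyse an entire play.
If an equivalence level is finite but very large, then by counting there is a long interval of levels, a {\em gap}, taken by no pair close to the input.
We work only inside the gap, where any return to the vicinity of the input is a contradiction.
The gap also takes care of the arbitrarily long silent popping sequences.
\item We do not eliminate variables.
One application of the pigeonhole principle decides which successors of a bounded set of processes are to be expressed over that set.
The others are cut off.
No equation is ever solved, so we never meet the unguarded equations that silent popping produces.
\item In the hardness proof the two processes take turns in guessing the next machine step.
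No gadgets for copying, for counter operations or for control flow are needed.
\end{enumerate}

Several ingredients are borrowed, although we prove all of them.
The use of terms and equivalence levels follows Jan\v{c}ar.
Balancing (Lemma~\ref{lem-balance}) and the comparison of a pair with its instances go back to S\'enizergues and Stirling.
The validation of guessed bounds by a least counterexample is from~\cite{Jancar2021,JancarSchmitz2019}.
The norm argument in Lemma~\ref{lem-growth} is Fu and Yin's, and our stable processes are a relative of their normal processes.
Our approximants are a variant of signature refinement~\cite{BlomOrzan2003}, in the spirit of the until modality~\cite{DeNicolaVaandrager1995}.
The reduction uses Defender's Forcing and the clock of~\cite{JancarSrba2008}, and the restartable generator of~\cite{Yin2014,FuYin2014}.
Three classical results are used without proof: branching bisimilarity is an equivalence, Presburger arithmetic is decidable, and the recurrence problem for Turing machines is $\Sigma^1_1$-complete.

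Section~\ref{sec-syntax} presents PDA by terms.
Section~\ref{sec-bb} recalls branching bisimilarity.
Section~\ref{sec-fb} bounds the moves of a process and defines the levels.
Section~\ref{sec-dec} proves the two decidability results.
Section~\ref{sec-undec} gives the reduction.
Section~\ref{sec-conc} concludes.

\section{Syntax and Semantics of PDA}\label{sec-syntax}

A PDA $\Gamma$ has states $p_1,\dots,p_{\fk q}$, finitely many stack symbols and letters, and finitely many rules $pX\act{\ell}q\alpha$, where $\ell$ is a letter or the silent label $\epsilon$.
Such a rule induces the transitions $pX\beta\act{\ell}q\alpha\beta$.
We write $\Longrightarrow$ for a possibly empty sequence of silent transitions.

We regard each pair $pX$ as a function symbol of arity $\fk q$, called a {\em head} and ranged over by $A,B$.
A {\em pattern} is a finite term built from heads and the variables $1,2,3,\dots$.
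Its height is $|E|$, variables having height $0$.
The term $E(\bar R)$ results from substituting $R_i$ for each variable $i$.
A head $A$ also stands for the pattern $A(1,\dots,\fk q)$.
Configurations become patterns by
\[p_i\epsilon=i,\qquad pX\beta=pX(p_1\beta,\dots,p_{\fk q}\beta).\]
A rule now reads $A\act{\ell}E$, where all leaves of $E$ have the same depth, and it induces the transitions $A(\bar R)\act{\ell}E(\bar R)$.
On configurations this is the usual semantics.
A path from $E(\bar R)$ is an instance of a path from $E$ up to the moment when the latter reaches a variable.

A {\em system} over $\Gamma$ adds finitely many {\em constants}.
Some of them are declared to be {\em exits} and have no rules.
Every other constant $x$ has a finite, possibly empty, set of rules $x\act{\ell}P$, which are its transitions.
Here $P$ is a {\em process}, that is, a finite term built from heads and constants.
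The PDA itself is the system whose only constants are $\fk q$ exits, one for each configuration with empty stack.
The extended processes of~\cite{FuYin2014} fit in as well: selection processes are exits, $\mathbf 0$ is a non-exit without rules, and a component of a recursive constant has the transitions of its defining term.

For a set $\cZ$ of processes let
\[\cZ^{(h)}=\{E(\bar R)\mid |E|\le h\text{ and all }R_i\in\cZ\}.\]
A finite set of processes is {\em closed} if it contains the constants, the right hand sides of their rules, and all subterms of its members.
We write $N(m,h)$ for the number of patterns of height at most $h$ in the variables $1,\dots,m$.

\section{Branching Bisimilarity}\label{sec-bb}

The following notion is due to van Glabbeek and Weijland~\cite{GlabbeekWeijland1996}.
Exits are treated as in~\cite{FuYin2014}.

\begin{definition}\label{def-bb}
A symmetric relation $\mathcal B$ is a {\em branching bisimulation} if $P\mathcal BQ$ implies the following.
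\begin{enumerate}
\item If $P\act{\ell}P'$, then either $\ell=\epsilon$ and $P'\mathcal BQ$, or $Q\Longrightarrow Q''\act{\ell}Q'$ with $P\mathcal BQ''$ and $P'\mathcal BQ'$.
\item If $P$ is an exit, then $Q=P$.
\end{enumerate}
The largest branching bisimulation is denoted by $\simeq$.
\end{definition}
The relation $\simeq$ is an equivalence~\cite{Basten1996}.
Condition 2 does not affect this, since it amounts to recording an exit in the label of every transition that enters it.
If one prefers to regard all empty stacks as deadlock, one replaces the $\fk q$ exits by $\mathbf 0$ for $\pop$ and by a single exit for $\npush$.

\begin{lemma}\label{lem-cycle}
In a system over a $\pop$ or an $\npush$, silent cycles can be effectively detected and removed, without changing $\simeq$ or leaving the class of PDA.
\end{lemma}
\begin{proof}
A silent rule with $|\alpha|=0$ lowers the height of a process, and one with $|\alpha|\ge2$ raises it.
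The two kinds do not occur together.
So a silent cycle that avoids the constants uses only rules $A\act{\epsilon}B$.
Call two terms {\em linked} if each is silently reachable from the other.
Give every head the rules of all heads linked to it, omitting the silent rules between linked heads.
The old $A(\bar R)$ and the new $B(\bar R)$, for linked $A,B$, form a branching bisimulation together with the identity.

The processes linked to a constant form a finite computable set: their height is bounded for $\pop$, and they are constants for $\npush$.
Give every constant the transitions of all processes linked to it, omitting the silent transitions between linked processes.
Relate an old process to a new one if they are equal or linked to the same constant.
This is again a branching bisimulation, because in the latter case the new process still silently reaches one of the linked constants.
No silent cycle remains.
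\qed\end{proof}

Until the end of Section~\ref{sec-dec} we fix a $\pop$ or an $\npush$ $\Gamma$ and an input system, treated by Lemma~\ref{lem-cycle}.
We compute positive integers as follows.
\begin{itemize}
\item $\fk p$ bounds the height of the right hand sides of the rules of $\Gamma$.
\item $\fk d$ exceeds the length of a shortest path from $A$ to $i$, for all heads $A$ and variables $i$ joined by a path.
\item $\fk b$ bounds the number of rules of each head and of each constant of the input system.
\end{itemize}
All systems below are required to have no silent cycle and at most $\fk b$ rules per constant.

\section{Finite Branching Property}\label{sec-fb}

The difference between the two classes is absorbed in the notion of {\em weight}.
For $\pop$ the only weight is the constant function $w=0$, and a reader interested in this case may ignore weights altogether.
For $\npush$ let $\|E\|_i\le\infty$ be the least number of letters on a path from $E$ to $i$, and let $|\ell|$ be $0$ for $\epsilon$ and $1$ for a letter.
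A weight is a function $w$ from processes to nonnegative integers such that
\begin{equation}\label{eq-weight}
w(A(\bar R))=\min_i\,(\|A\|_i+w(R_i)),\qquad w(x)=\min\{|\ell|+w(P)\mid x\act{\ell}P\}
\end{equation}
for all $A(\bar R)$ and all non-exit constants $x$.
The first equation extends from heads to patterns, and the second to all non-exit processes.
If every process can reach an exit, as is the case in the normed PDA itself, the least number of letters needed to do so is a weight.

A silent transition never lowers the weight.
It is a {\em slide} if it preserves the weight, and $\slide$ denotes a possibly empty sequence of slides.
We write $P\act{(\ell)}P'$ if $P\act{\ell}P'$, or if $\ell=\epsilon$ and $P'=P$.
A {\em move} is a path of the form
\[P\slide P_1\act{(\ell)}P_2.\]

\begin{lemma}\label{lem-growth}
There is a computable number $\fk r\ge1$, depending only on $\Gamma$, with the following properties.
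\begin{enumerate}
\item If an instance of a path from a pattern $E$ is a move, the patterns on the path have height less than $|E|+\fk r$.
\item A path of at most $u$ moves from $\cZ^{(h)}$ visits $\cZ$ or stays in $\cZ^{(h+u\fk r)}$.
If $\cZ$ is closed, it stays in $\cZ^{(h+u\fk r)}$ in any case.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For $\pop$ slides do not raise the height, so $\fk r=\fk p$ will do.
For $\npush$ the slides of the move have the form $F_0(\bar R)\act{\epsilon}F_1(\bar R)\act{\epsilon}\cdots$, where $F_0\act{\epsilon}F_1\act{\epsilon}\cdots$ is a path from a head.
We have $1\le|F_{t+1}|\le\fk p|F_t|$.
All leaves of $F_t$ have the same depth, and $1\le\|A\|_i\le\fk d$ whenever $\|A\|_i$ is finite.
Hence $|F_t|\le\|F_t\|_i\le\fk d|F_t|$ whenever $\|F_t\|_i$ is finite.
Choose $i_t$ with $w(F_t(\bar R))=\|F_t\|_{i_t}+w(R_{i_t})$.
The weight does not change, so $i_t=i_{t'}$ implies $\|F_t\|_{i_t}=\|F_{t'}\|_{i_t}$ and thus $|F_t|\le\fk d|F_{t'}|$.
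Take for $t'$ the first occurrence of $i_t$.
By induction $|F_t|\le(\fk d\fk p)^j$ if $i_0,\dots,i_t$ take $j$ distinct values.
So $\fk r=(\fk d\fk p)^{\fk q}+\fk p$ will do.

2. The first assertion follows from 1.
If $\cZ$ is closed, consider the last visit to $\cZ$ before a given point of the path that lies outside $\cZ$.
The process visited is not a constant, so it is $A(\bar R)$ with all $R_i\in\cZ$.
From there to the given point the path is an instance of a path from $A$, on which the height is at most $1+u(\fk r-1)\le u\fk r$.
\qed\end{proof}

Thus the moves of a process, under all weights, stay in one finite computable set.
As there are no silent cycles, there is no infinite sequence of slides.

Given a weight, we define equivalences $\simeq_j$ with classes $[P]_j$.
Let $P\simeq_0Q$ if $w(P)=w(Q)$ and, in case one of the two is an exit, $P=Q$.
Let $P\simeq_{j+1}Q$ if $\sig_j(P)=\sig_j(Q)$, where
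\[\sig_j(P)=\{([P_1]_j,\ell,[P_2]_j)\mid P\slide P_1\act{(\ell)}P_2\}.\]
The triples of the empty moves show that ${\simeq_1}\subseteq{\simeq_0}$, and by induction ${\simeq_{j+1}}\subseteq{\simeq_j}$.
The {\em level} of $(P,Q)$ is the largest $j$ with $P\simeq_jQ$.
It is $\infty$ if all $j$ qualify and $-1$ if none does.
A pair of level $j$ keeps its level when a component is replaced by a $\simeq_{j+1}$-equivalent process.

\begin{lemma}\label{lem-basic}
The following statements are valid.
\begin{enumerate}
\item If $P\slide P'$, then $\sig_j(P')\subseteq\sig_j(P)$.
If $P\slide P'\slide P''\simeq_jP$ and $j\ge1$, then $P'\simeq_jP$.
\item If $R_i\simeq_jV_i$ for all variables $i$ reachable from $E$, then $E(\bar R)\simeq_jE(\bar V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1 is immediate.
We prove 2 by induction on $j$.
Assume that $E$ is not a variable.
The two instances of any pattern reachable from $E$ have the same weight.
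This settles $j=0$, and it shows that the same steps of a path from $E$ are slides on both sides.
A move of $E(\bar R)$ that is an instance of a path from $E$ is matched by the other instance, by the induction hypothesis.
Any other move slides to some $R_i$, with $i$ reachable from $E$, and continues as a move of $R_i$.
It is matched by sliding to $V_i$ and using $R_i\simeq_jV_i$.
\qed\end{proof}

\begin{lemma}\label{lem-limit}
Let $P,Q$ be processes of a system.
\begin{enumerate}
\item If $P\simeq Q$, then $(P,Q)$ has level $\infty$ under every weight.
\item If $P\not\simeq Q$, then one finite number bounds the level of $(P,Q)$ under all weights.
\item Given the system, $P,Q$ and integers $e,M$, it is decidable whether the level of $(P,Q)$ lies in $(e,M]$ under some weight.
Under a given weight, $P\simeq_jQ$ is decidable.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We first show $w(P)=w(Q)$.
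For $\npush$, a transition attaining the minimum in the second equation of (\ref{eq-weight}) is a slide or lowers the weight, so such transitions lead to an exit.
Hence $w(P)$ is the minimum, over all paths from $P$ to an exit $z$, of $w(z)$ plus the number of letters on the path.
Bisimilar processes reach the same exits by the same words, so their weights agree.
Now a move $P\slide P_1\act{(\ell)}P_2$ is answered step by step by $Q\Longrightarrow Q_1\act{(\ell)}Q_2$ with $P_1\simeq Q_1$ and $P_2\simeq Q_2$.
The answer is a move since $w(Q_1)=w(P_1)=w(Q)$.
So ${\simeq}\subseteq{\simeq_j}$ by induction.

2. Let $P\mathcal BQ$ if for every $j$ some weight makes $P\simeq_jQ$.
It suffices to show that $\mathcal B$ is a branching bisimulation.
Let $P\mathcal BQ$ and $P\act{\ell}P'$.
For every $j$ there are a weight and a move $Q\slide Q_1\act{(\ell)}Q_2$ with $Q\simeq_jP\simeq_jQ_1$ and $P'\simeq_jQ_2$.
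The same path occurs for infinitely many $j$.
If its last step is empty, then $P'\mathcal BQ$.
Otherwise it is the answer required by Definition~\ref{def-bb}.
Exits are respected by $\simeq_0$.

3. A weight is determined by its values at the constants.
The conditions (\ref{eq-weight}) on these values, and every equation $w(P_1)=w(P_2)$, are Presburger formulas.
Since moves stay in a finite computable set, recursion on $j$ turns $P\simeq_jQ$ into a Presburger formula too.
\qed\end{proof}

From now on a system comes with a weight.

\section{Decidability of $\pop$ and $\npush$}\label{sec-dec}

Our aim is a computable bound on finite levels.
The idea is that a long gap forces some small pair, in some small system, to have a high finite level below the top of the gap.
We first find pairs with levels inside the gap that are built over boundedly many processes.
We then turn those processes into the constants of a small system.
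Applied to the small pairs themselves, the same fact allows us to verify a guessed bound on their levels.

We use the following computable quantities.
\[\begin{array}{lll}
\fk a=\fk d\fk r,\qquad & \fk c=\fk a^2+4\fk a,\qquad & \fk t=\fk d\,N(\fk q,\fk a),\\[1mm]
\fk n=2\fk q^{\fk c}(\fk b+1)^{\fk t},\qquad & \fk m=\fk n(\fk b+1),\qquad & g(s)=\fk d\fk c(s+2)^2.
\end{array}\]

\begin{definition}
Let $k>C\ge1$.
A closed set $\cS$ has a {\em gap of width $C$ below $k$} if some pair of processes in $\cS^{(\fk c)}$ has level $k$ and no such pair has its level in $[k-C,k)$.
\end{definition}
In the next three subsections we fix a gap and write $\equiv$ for $\simeq_{k-C}$.
A {\em class} is an $\equiv$-class.
On $\cS^{(\fk c)}$ the relations $\equiv$ and $\simeq_k$ coincide.
A path is {\em short} if it consists of at most $\fk d$ moves and changes class at most $\fk t$ times.

\subsection{Balancing}

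In a {\em round} each component of a pair makes at most one transition.
A {\em play} is a sequence of rounds, each of which either lowers the level by exactly one, or keeps the level and uses only slides.
Thus each side makes one move for each drop of the level.

\begin{lemma}\label{lem-play}
From every pair of finite level $j+1\ge2$ there is a play to a pair of level $j$.
\end{lemma}
\begin{proof}
Let the pair be $(P,Q)$.
By symmetry, some move $P\slide P_1\act{(\ell)}P_2$ has a triple that is missing from $\sig_{j+1}(Q)$.
It is also missing from $\sig_{j+1}(Q')$ whenever $Q\slide Q'$.
So the level cannot exceed $j+1$ while the left side slides towards $P_1$ and the right side slides anywhere.
We use induction on the length of $P\slide P_1$.

Let $P\act{(\ell')}P'$ be the first slide of $P\slide P_1$, or the step $P_1\act{(\ell)}P_2$ if there is no slide.
There is a move $Q\slide Q_1\act{(\ell')}Q'$ with $Q_1\simeq_jP$ and $Q'\simeq_jP'$.
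Let $Q$ slide to $Q_1$ while $P$ waits.
By Lemma~\ref{lem-basic} the level stays at least $j$, and we stop if it becomes $j$.
Otherwise $P\simeq_{j+1}Q_1$, and we proceed to $(P',Q')$.
If there was no slide, this pair has level $j$ by the choice of the triple.
If there was one, then $Q_1\slide Q'$ because the weights agree.
Either the level is now $j$, or it is $j+1$ and the induction hypothesis applies.
\qed\end{proof}

The {\em window} at a time of a play is the part of the play from that time until the level has dropped by $\fk d$.

\begin{lemma}\label{lem-balance}
Suppose a play is at $(A(\bar R),W)$, of level $\lambda\ge k-C+\fk d$, and the left side visits no $R_i$ in the window.
Then there are short paths from $W$ to processes $V_0,V_1,\dots,V_{\fk q}$ and a pattern $E$ with $|E|\le\fk a$ such that $(E(V_1,\dots,V_{\fk q}),V_0)$ has level $\lambda-\fk d$.
\end{lemma}
\begin{proof}
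In the window the left side follows an instance of a path from $A$, on which all heights are at most $\fk a$.
So the window ends in a pair $(E(\bar R),V_0)$ of level $\lambda-\fk d$.
The slides of a move repeat no pattern, hence the left side makes at most $\fk t$ transitions.
The two sides are always in the same class, hence the path from $W$ to $V_0$ is short.

If $i$ is reachable from $A$, then $A(\bar R)$ reaches $R_i$ in fewer than $\fk d$ transitions.
Answer them one at a time from $W$, losing one level each time.
We arrive at some $V_i\simeq_{\lambda-\fk d+1}R_i$.
By Lemma~\ref{lem-basic} only the last step of each answer can change the class, so the path is short.
For the other $i$ let $V_i=W$.
Then $E(\bar R)\simeq_{\lambda-\fk d+1}E(V_1,\dots,V_{\fk q})$ by Lemma~\ref{lem-basic}.
\qed\end{proof}

\subsection{Decomposition}

The pair of level $k$ that comes with the gap lies in $\cX^{(\fk c)}$ for some $\cX\subseteq\cS$ with $|\cX|\le2\fk q^{\fk c}$.
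Let $\cY$ be the set of processes reachable from $\cX$ by short paths.
Then $\cX\subseteq\cY\subseteq\cS^{(\fk a)}$.

\begin{lemma}\label{lem-decomp}
If $g(s)\le C$, then some pair in $\cY^{(g(s))}$ has its level in $[k-g(s),k-s)$.
\end{lemma}
\begin{proof}
Let $\cZ_h=\cX^{(h)}\cup\cY$.
Call $(P,Q)$ {\em $h$-good} if $P\in\cZ_h^{(\fk a)}$ and $Q\in\cZ_h$.
We claim the following.
\begin{quote}
If $h\ge\fk c$ and an $h$-good pair has level $\lambda\le k$ with $\lambda-\fk d(h+\fk c)\ge k-C$, then some $(h+\fk c)$-good pair has its level in $[\lambda-\fk d(h+\fk c),\lambda)$.
\end{quote}
The pair of level $k$ is $\fk c$-good, and $s+1$ applications of the claim prove the lemma.
Indeed the total drop is at least $s+1$ and at most $\fk d\fk c(2+\dots+(s+2))\le g(s)$, and $(s+2)\fk c+\fk a\le g(s)$.

To prove the claim, take a play from the $h$-good pair down to level $\lambda-\fk d(h+\fk c)$.
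We mark some times as {\em checkpoints} of one side or the other.
If a side is at a constant at its checkpoint $t$, its next checkpoint is $t+1$.
If it is at $A(\bar R)$, its next checkpoint is the first time in the window at which it is at some $R_i$.
If there is no such time, the checkpoint is {\em stuck}.
The left checkpoints start at time $0$.
Unless it gets stuck, the left side is in $\cZ_h$ after at most $\fk a$ further checkpoints.
The right checkpoints start at the first left checkpoint $t_0$ at which this happens.

Before its checkpoints start, and as long as the left side is not stuck, the right side makes at most $\fk a\fk d$ moves.
By Lemma~\ref{lem-growth} it stays in
\[\cU=\cX^{(h+\fk a^2)}\cup\cS^{(\fk a+\fk a^2)}.\]
This set contains $\cZ_h$, the arguments of its members, and the successors of all constants.
So from $t_0$ on, each side is in $\cU$ at each of its checkpoints.

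Let $t^*$ be the first time at which the level is $\lambda-\fk d(h+\fk a^2+\fk a)-1$.
The windows at times up to $t^*$ fit in the play.
Suppose no checkpoint up to $t^*$ is stuck.
We have $\cU\subseteq\cS^{(h+\fk a^2)}$.
Passing to the next checkpoint costs at most $\fk d$ levels, and takes $\cS^{(i+1)}$ into $\cS^{(i)}$ and $\cS$ into $\cS$.
So at time $t^*$ each side is in the window of a checkpoint at which it was in $\cS$.
Both sides are then in $\cS^{(\fk a)}$, which the gap forbids.

Consider therefore the earliest stuck checkpoint, which is not later than $t^*$.
At that time the other side $W$ is at most $\fk d$ moves away from $\cU$, so
\[W\in\cX^{(h+\fk a^2+\fk a)}\cup\cS^{(\fk a^2+2\fk a)}.\]
Lemma~\ref{lem-balance}, with the sides exchanged if necessary, yields a pair $(E(V_1,\dots,V_{\fk q}),V_0)$ with its level in $[\lambda-\fk d(h+\fk c),\lambda)$.
If $W$ were in $\cS^{(\fk a^2+2\fk a)}$, this pair would be in $\cS^{(\fk c)}$, which the gap forbids.
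So $W\in\cX^{(h+\fk a^2+\fk a)}$.
If the short path from $W$ to $V_i$ visits $\cX$, then $V_i\in\cY$.
Otherwise $V_i\in\cX^{(h+\fk c)}$.
The new pair is thus $(h+\fk c)$-good.
\qed\end{proof}

Silent popping can make $\cY$ arbitrarily large, but it cannot make $\cY$ meet many classes.
Call a process {\em stable} if each of its slides leaves its class.

\begin{lemma}\label{lem-stable}
There is a set $\cT$ of at most $\fk n$ stable processes such that every member of $\cY$ is $\simeq_k$-equivalent to a member of $\cT$.
The members of $\cT$ and their successors lie in $\cS^{(\fk c)}$.
\end{lemma}
\begin{proof}
For each class that meets $\cY$, start from a member of $\cY$ in the class and slide within the class as long as possible.
Put the resulting stable process $x$ in $\cT$.
Both $x$ and its successors lie in $\cS^{(\fk a+\fk r)}$.
Let $P\in\cY$ be in the class of $x$.
Then $P\simeq_kx$ by the gap.
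So a transition $P\act{\ell}P'$ has an answer $x\slide x_1\act{(\ell)}y$ with $x_1\equiv x$ and $y\equiv P'$.
Stability and Lemma~\ref{lem-basic} give $x_1=x$.
Consequently a short path from $\cX$ that leaves the class of $x$ enters the class of one of the at most $\fk b$ successors of $x$.
These paths therefore meet at most $|\cX|(\fk b+1)^{\fk t}\le\fk n$ classes.
\qed\end{proof}

\subsection{Finite Representation}

A pair of processes of any system is {\em $s$-small} if the system has at most $\fk m$ constants, and the two processes and the right hand sides of the rules of the constants have height at most $g(s)$.

By a {\em successor} we now mean a successor of a member of $\cT$.
There are at most $\fk n\fk b$ of them.
For $s\le C$, a successor $y$ is {\em $s$-expressible} if $y\simeq_{k-s}P$ for some $P\in\cT^{(s)}$.
This property is preserved when $s$ increases.
Given $s,e\ge0$ put
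\[H=g(s)+(e+1)\fk r,\qquad L=N(\fk m,H),\qquad f(s,e)=H+(e+1)L.\]

\begin{lemma}\label{lem-small}
Suppose $f(s,e)\le C$ and every $f(s,e)$-expressible successor is $s$-expressible.
Then some $s$-small pair has its level in $(e,k)$.
\end{lemma}
\begin{proof}
Let $K=k-s$ and $J=k-f(s,e)\ge1$.

{\em The small system.}
We define a new system and a map $\pi$ from its processes to the old ones that commutes with the heads.
For each $x\in\cT$ take a constant $\hat x$ with $\pi\hat x=x$, which is an exit exactly when $x$ is.
Processes built over these constants are {\em inner}.
For each class containing a successor that is not $s$-expressible take a {\em new exit}, and let $\pi$ map it to one such successor.
Every transition $x\act{\ell}y$ with $x\in\cT$ gives one rule $\hat x\act{\ell}E$.
If $y$ is $s$-expressible, $E$ is an inner process of height at most $s$ with $\pi E\simeq_Ky$.
Otherwise $E$ is the new exit of the class of $y$, and $\pi E\simeq_ky$ by the gap.

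For every non-exit $E$, the transitions $E\act{\ell}E'$ thus correspond to the transitions $\pi E\act{\ell}P'$, with $P'\simeq_K\pi E'$.
It follows that $w\circ\pi$ is a weight and that slides correspond to slides.
Along a slide from $E$ the set $\sig_{K-1}(\pi E)$ can only shrink, and it does shrink if $E=\hat x$, because $x$ is stable.
So no silent cycle passes through a constant, and $\Gamma$ allows no other silent cycle.
We have a system with at most $\fk m$ constants.
Induction along slides gives, for $j<K$,
\begin{equation}\label{eq-sig}
\sig_j(\pi E)=\{([\pi E_1]_j,\ell,[\pi E_2]_j)\mid E\slide E_1\act{(\ell)}E_2\}\ \cup\bigcup_{E\slide z,\ z\text{ an exit}}\sig_j(\pi z).
\end{equation}
By Lemmas~\ref{lem-decomp}, \ref{lem-stable} and~\ref{lem-basic} there are inner processes $E_0,F_0$ of height at most $g(s)$ such that $(\pi E_0,\pi F_0)$ has its level in $[k-g(s),K)$.
The pair $(E_0,F_0)$ is $s$-small.

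{\em Its level is less than $k$.}
It suffices to show that $E\simeq_jF$ implies $\pi E\simeq_j\pi F$ for $j\le K$.
This holds for $j=0$, since $\pi$ preserves weights and maps non-exits to non-exits.
If $E\simeq_{j+1}F$, then $E$ and $F$ slide to the same exits.
So (\ref{eq-sig}) and the induction hypothesis give $\sig_j(\pi E)=\sig_j(\pi F)$.

{\em Its level is greater than $e$.}
Call a process {\em relevant} if it is a new exit or an inner process of height at most $H$.
All processes within $e+1$ moves of $E_0$ or $F_0$ are relevant, and each of these moves has at most $L$ transitions.
We note two facts about relevant $E,F$.
\begin{enumerate}
\item[(a)] If $\pi E\simeq_J\pi F$, then $E\simeq_0F$.
\item[(b)] If $J\le j<K$, $\pi E\simeq_{j+1}\pi F$ and $E\act{\ell}E'$, then there is a move $F\slide F_1\act{(\ell)}F'$ with $\pi F_1\simeq_j\pi E$ and $\pi F'\simeq_j\pi E'$.
\end{enumerate}
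Fact (a) is clear if both processes are inner.
If both are new exits, they belong to the same class and so are equal.
If one is a new exit and the other is inner, the image of the new exit is $f(s,e)$-expressible but not $s$-expressible, contrary to the assumption.

For (b), the triple $([\pi E]_j,\ell,[\pi E']_j)$ belongs to $\sig_j(\pi F)$.
By (\ref{eq-sig}) we need only exclude that it belongs to $\sig_j(\pi z)$ for an exit $z$ with $F\slide z$.
In that case $\pi z$ would slide to a process $\simeq_j$-equivalent to $\pi E$, whence
\[\sig_{j-1}(\pi E)\subseteq\sig_{j-1}(\pi z)\subseteq\sig_{j-1}(\pi F)=\sig_{j-1}(\pi E).\]
Then $\pi E\simeq_j\pi z$, and $E=z$ by (a).
But $E$ has a transition.

We now prove by induction on $i\le e+1$ that $\pi E\simeq_{J+iL}\pi F$ implies $E\simeq_iF$, for all $E,F$ within $e+1-i$ moves of $\{E_0,F_0\}$.
The case $i=0$ is (a).
Suppose $\pi E\simeq_{J+(i+1)L}\pi F$ and $E\slide E_1\act{(\ell)}E_2$.
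Answer the at most $L$ transitions of this move one at a time by (b), losing one level each time.
This is allowed because $J+(e+1)L=k-H<K$.
The answer to a slide consists of slides, since the weights agree.
So the answers join into one move $F\slide F_1\act{(\ell)}F_2$ with $\pi E_1\simeq_{J+iL}\pi F_1$ and $\pi E_2\simeq_{J+iL}\pi F_2$.
The induction hypothesis and symmetry give $E\simeq_{i+1}F$.
Finally $k-H\le k-g(s)$, so $E_0\simeq_{e+1}F_0$.
\qed\end{proof}

\subsection{Decision Procedure}

A {\em guess} is a sequence $e_0,\dots,e_{\fk n\fk b}$ of nonnegative integers.
It determines
\[s_0=0,\qquad s_{i+1}=f(s_i,e_i),\qquad C=s_{\fk n\fk b+1}.\]
A {\em counterexample} to the guess is a pair that, for some $i\le\fk n\fk b$, is $s_i$-small and has a finite level greater than $e_i$.

\begin{lemma}\label{lem-main}
Let $\cS$ be a closed set in any system.
If a pair in $\cS$ has a finite level $k_0>C\,|\cS^{(\fk c)}|^2$, then the guess has a counterexample of level less than $k_0$.
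\end{lemma}
\begin{proof}
The pairs in $\cS^{(\fk c)}$ have at most $|\cS^{(\fk c)}|^2$ different levels.
One cannot descend through these from $k_0$ to a number at most $C$ by steps of size at most $C$.
So $\cS$ has a gap of width $C$ below some $k\le k_0$.
For this gap, the sets of $s_i$-expressible successors, $0\le i\le\fk n\fk b+1$, form a chain of subsets of a set with at most $\fk n\fk b$ elements.
Two consecutive ones coincide, say for $i$ and $i+1$.
Apply Lemma~\ref{lem-small} to $s_i$ and $e_i$.
\qed\end{proof}

\begin{theorem}\label{thm-dec}
Branching bisimilarity is decidable on $\pop$ and on $\npush$, the automaton being part of the input.
\end{theorem}
\begin{proof}
Up to the names of the constants and the choice of the weight there are finitely many $s$-small pairs, and they can be listed.
By Lemma~\ref{lem-limit} their finite levels are bounded.
Since $s_i$ depends only on $e_0,\dots,e_{i-1}$, we may choose $e_0,e_1,\dots$ in turn to be such bounds.
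So some guess has no counterexample.

It is decidable whether a given guess has a counterexample.
Take one of least level, if there is any.
The processes of height at most $g(C)$ in its system form a closed set that contains it.
By Lemma~\ref{lem-main} and minimality its level is at most
\[M=C\cdot N(\fk m,g(C)+\fk c)^2.\]
It is therefore enough to test, for each $i$, whether some $s_i$-small pair has its level in $(e_i,M]$.
Lemma~\ref{lem-limit} provides the test.

The algorithm enumerates the guesses until it finds one without a counterexample.
It then takes a closed set $\cS$ containing the input processes $P,Q$.
By Lemmas~\ref{lem-limit} and~\ref{lem-main}, $P\simeq Q$ if and only if $P\simeq_jQ$ for $j=C\,|\cS^{(\fk c)}|^2+1$.
This is decidable.
\qed\end{proof}

The proof applies to the processes of every system over a $\pop$, and of every system over an $\npush$ in which all processes can reach an exit.

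\section{High Undecidability of $\push$}\label{sec-undec}

We start from the following result of Harel~\cite{Harel1986}.

\begin{proposition}
It is $\Sigma^1_1$-complete to determine whether a nondeterministic Turing machine, started on the blank tape, has an infinite computation that is in the initial state infinitely often.
\end{proposition}

As in~\cite{JancarSrba2008}, a clock turns recurrence into nontermination.
Consider the words $\gamma1^n$, where $\gamma$ is a machine configuration written in the usual way and $1$ is a fresh letter.
Let $\Sigma$ be their alphabet.
Put $\gamma1^n\rhd\gamma'1^{n'}$ if $\gamma'$ follows from $\gamma$ in one step, and $n'=n-1$ or $\gamma$ is in the initial state.
The machine has a recurrent computation if and only if there is an infinite $\rhd$-path from the initial configuration $\gamma_0$.

Let $\Theta=(\Sigma\cup\{\#\})^2$.
For $v\in\Theta^*$ let $v_1,v_2\in\Sigma^*$ be its two tracks, each read up to its first $\#$.
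The relation $\rhd$ can be checked letter by letter.
So we can construct a finite automaton $\mathcal N$ that reads $v$ from right to left and for which the pairs $(v_1,v_2)$ with $v$ accepted are exactly the pairs in $\rhd$.
Let $s_0$ be its initial state.

Our $\push$ has the stack alphabet $\Theta\cup\{\bot\}$, the letters $\Sigma\uplus\{a,b,c\}$, the states of $\mathcal N$, and the further states $h,p,q,t_1,t_2$.
In the following rules $Z$ is any stack symbol and $s$ is any state of $\mathcal N$.
\[\begin{array}{lll}
sZ\act{\epsilon}s_0\bot,\quad & sZ\act{\epsilon}s'YZ\ \text{ if }s\act{Y}s'\text{ in }\mathcal N,\quad & sZ\act{a}qZ\ \text{ if }s\text{ is accepting},\\
hZ\act{\epsilon}s_0\bot, & hZ\act{a}pZ, & \\
pZ\act{b}t_2Z, & pZ\act{c}s_0\bot, & \\
qZ\act{b}t_1Z, & qZ\act{c}hZ, & t_i(\sigma_1,\sigma_2)\act{\sigma_i}t_i\ \text{ if }\sigma_i\ne\#.
\end{array}\]
The symbol $\bot$ is never popped, so we discard whatever lies below the topmost $\bot$.
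Let $\mathcal G$ be the set of configurations silently reachable from $s_0\bot$.
Its members silently reach one another, and their $a$-transitions lead exactly to the configurations $qv\bot$ with $v$ accepted.
The configuration $t_iv\bot$ performs the word $v_i$ and stops.
Call $v$ {\em live} if there is an infinite $\rhd$-path from $v_2$.

\begin{lemma}\label{lem-live}
$hv\bot\simeq s_0\bot$ if and only if $v$ is live.
\end{lemma}
\begin{proof}
Suppose $hv\bot\simeq s_0\bot$.
The answer to $hv\bot\act{a}pv\bot$ gives an accepted $v'$ with $pv\bot\simeq qv'\bot$.
The $b$-transitions show that $v_2=v'_1$, so $v_2\rhd v'_2$.
The $c$-transitions show that $hv'\bot\simeq s_0\bot$.
Repeating the argument produces an infinite path.

For the converse take the symmetric closure of the union of
\begin{itemize}
\item the identity, $\mathcal G\times\mathcal G$, and $\{hv\bot\mid v\text{ is live}\}\times\mathcal G$,
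\item the pairs $(pv\bot,qv'\bot)$ with $v_2=v'_1$ and $v'$ live, and
\item the pairs $(t_2v\bot,t_1v'\bot)$ with $v_2=v'_1$.
\end{itemize}
This is a branching bisimulation.
Only the pairs $(hv\bot,G)$ with $G\in\mathcal G$ need comment.
A silent transition on either side is answered by doing nothing.
A transition $G\act{a}G'$ is answered by $hv\bot\Longrightarrow G\act{a}G'$.
To answer $hv\bot\act{a}pv\bot$, choose an accepted live $v'$ with $v'_1=v_2$, and go silently within $\mathcal G$ to a configuration that has an $a$-transition to $qv'\bot$.
\qed\end{proof}

Taking $v$ with $v_2=\gamma_0$ completes the reduction.
The problem is in $\Sigma^1_1$, because Definition~\ref{def-bb} asks for a set of pairs with an arithmetical property.

\begin{theorem}\label{thm-undec}
On $\push$ the relation $\simeq$ is $\Sigma^1_1$-complete.
\end{theorem}

A variation gives the companion result of~\cite{FuYin2014} for normed PDA with unrestricted silent rules.
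Replace each right hand side $s_0\bot$ by $rZ$, where $r$ is a new state with the rules $rY\act{\epsilon}r$ for $Y\in\Theta$ and $r\bot\act{\epsilon}s_0\bot$.
Add a letter $d$ and a state $o$ with the rules $oZ\act{\epsilon}o$, and give every other state $u$ the rules $uZ\act{d}oZ$.
The automaton is now normed.
In the bisimulation above add the configurations $rv\bot$ to $\mathcal G$, and relate all configurations $ov\bot$ to one another.
It remains a branching bisimulation, each $d$-transition being answered directly.
In particular $rv\bot\simeq s_0\bot$, and both halves of Lemma~\ref{lem-live} go through.

\begin{theorem}
On normed PDA the relation $\simeq$ is $\Sigma^1_1$-complete.
\end{theorem}

\section{Conclusion}\label{sec-conc}

All entries of Fig.~\ref{fig-line} have been established.
Once the silent cycles are removed, the two decidable classes are distinguished only in Section~\ref{sec-fb}, where a move is shown to add a bounded amount of height.
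This property fails for the generator of Section~\ref{sec-undec}.
The branching condition, as opposed to the weak one, is what makes Lemma~\ref{lem-stable} work: a stable process has to answer a transition at once.

We have not tried to keep the bounds small.
For a fixed automaton our bound on finite levels is a polynomial of high degree in $|\cS|$, whereas Jan\v{c}ar's bound for first-order grammars is quadratic.
We leave open whether the Ackermannian upper bound of~\cite{JancarSchmitz2019} extends to branching bisimilarity on $\pop$ and $\npush$.

\begin{thebibliography}{10}

\bibitem{Basten1996}
T.~Basten.
\newblock Branching bisimilarity is an equivalence indeed!
\newblock {\em Information Processing Letters}, 58(3):141--147, 1996.

\bibitem{BlomOrzan2003}
S.~Blom and S.~Orzan.
\newblock Distributed branching bisimulation reduction of state spaces.
\newblock {\em Electronic Notes in Theoretical Computer Science}, 89(1):99--113, 2003.

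\bibitem{DeNicolaVaandrager1995}
R.~De~Nicola and F.~Vaandrager.
\newblock Three logics for branching bisimulation.
\newblock {\em Journal of the ACM}, 42(2):458--487, 1995.

\bibitem{FuTermination}
Y.~Fu.
\newblock Termination condition for equivalence checking algorithm of PDA.
\newblock Manuscript, Shanghai Jiao Tong University.

\bibitem{FuYin2014}
Y.~Fu and Q.~Yin.
\newblock Dividing line between decidable PDA's and undecidable ones.
\newblock arXiv:1404.7015, 2014.

\bibitem{FuYinPushing}
Y.~Fu and Q.~Yin.
\newblock Decidability of epsilon pushing PDA.
\newblock Manuscript, Shanghai Jiao Tong University.

\bibitem{GlabbeekWeijland1996}
R.~van Glabbeek and W.~Weijland.
\newblock Branching time and abstraction in bisimulation semantics.
\newblock {\em Journal of the ACM}, 43(3):555--600, 1996.

\bibitem{Harel1986}
D.~Harel.
\newblock Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness.
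\newblock {\em Journal of the ACM}, 33(1):224--248, 1986.

\bibitem{Jancar2014}
P.~Jan\v{c}ar.
\newblock Bisimulation equivalence of first-order grammars.
\newblock In {\em ICALP 2014}. Extended version arXiv:1405.7923.

\bibitem{Jancar2021}
P.~Jan\v{c}ar.
\newblock Equivalence of pushdown automata via first-order grammars.
\newblock {\em Journal of Computer and System Sciences}, 115:86--112, 2021. arXiv:1812.03518.

\bibitem{JancarSchmitz2019}
P.~Jan\v{c}ar and S.~Schmitz.
\newblock Bisimulation equivalence of first-order grammars is ACKERMANN-complete.
\newblock In {\em LICS 2019}. arXiv:1901.07170.

\bibitem{JancarSrba2008}
P.~Jan\v{c}ar and J.~Srba.
\newblock Undecidability of bisimilarity by Defender's forcing.
\newblock {\em Journal of the ACM}, 55(1), 2008.

\bibitem{Senizergues2001}
G.~S\'enizergues.
\newblock L(A)=L(B)? Decidability results from complete formal systems.
\newblock {\em Theoretical Computer Science}, 251(1-2):1--166, 2001.

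\bibitem{Senizergues2005}
G.~S\'enizergues.
\newblock The bisimulation problem for equational graphs of finite out-degree.
\newblock {\em SIAM Journal on Computing}, 34(5):1025--1106, 2005.

\bibitem{Stirling1998}
C.~Stirling.
\newblock Decidability of bisimulation equivalence for normed pushdown processes.
\newblock {\em Theoretical Computer Science}, 195(2):113--131, 1998.

\bibitem{Stirling2001}
C.~Stirling.
\newblock Decidability of DPDA equivalence.
\newblock {\em Theoretical Computer Science}, 255(1-2):1--31, 2001.

\bibitem{Yin2014}
Q.~Yin, Y.~Fu, C.~He, M.~Huang, and X.~Tao.
\newblock Branching bisimilarity checking for PRS.
\newblock In {\em ICALP 2014}. arXiv:1402.0050.

\end{thebibliography}
\end{document}
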